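\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{A Short Proof that Noncompact Type-I Ancient 3-d $\kappa$-Solutions of Ricci Flow are Cylindrical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent \textbf{Abstract}. We give a short proof of the theorem of Hallgren and Zhang that a noncompact three-dimensional $\kappa$-solution with a Type-I bound is covered by the shrinking round cylinder. If the curvature were positive, all balls about a suitable point would be contractible. The Type-I bound would then force the asymptotic shrinker to have trivial second homotopy group, which is impossible.

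\section{Introduction}

By a $\kappa$-solution we mean, following Perelman \cite{per1}, a connected, complete, nonflat ancient Ricci flow that has bounded nonnegative curvature and is $\kappa$-noncollapsed at every scale. It is of Type I if, for some constant $C$,
$$|Rm(g(t))|_{g(t)} \leq \frac{C}{|t|} \qquad \mbox{for all } t<0.$$
The purpose of this note is to simplify the proof of the following result.

\begin{prop}\label{main}
Every noncompact three-dimensional Type-I $\kappa$-solution $(M^3,g(t))$, $t\in(-\infty,0]$, is a quotient of the shrinking round cylinder $\s^2\times\R$.
\end{prop}

\noindent Solutions defined only for $t<0$ are covered too: apply the proposition to $g(t-\delta)$ for each $\delta>0$.

Proposition \ref{main} was proved independently by Hallgren \cite{hallgren} and Zhang \cite{zhang}. Both use Perelman's decomposition of a $\kappa$-solution into a cap and necks. Hallgren follows the motion of the cap through three cases, and Zhang applies the backward stability of necks from \cite{klott2}. The result is also contained in Brendle's classification \cite{brendle}. Li \cite{li} extended it to higher dimensions by gluing local fibrations modeled on asymptotic shrinkers.

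The simplest earlier proof we know, and the closest to ours, is that of Lynch and Royo Abrego \cite[Section 2]{lynch}, which works in all dimensions. It has four steps. They show that simple connectivity passes from the flow to its asymptotic shrinker, split the shrinker by a theorem of Munteanu and Wang \cite{mw}, identify the asymptotic cone of a time slice by comparing Gromov--Hausdorff limits, and produce a line in that slice by Toponogov's theorem.

We keep only the idea of their first step, which is to carry a null-homotopy to the shrinker by means of the distance distortion estimate. Our observation is that this idea finishes the proof once it is applied to $2$-spheres instead of loops, and that it reduces to two inclusions of balls when the balls are centered at the minimum of a strictly convex function. We need no necks, caps, asymptotic cones, triangle comparison or construction of lines. We also do not assume the classification of three-dimensional shrinkers. The one fact about them that we need is proved below by an integration by parts taken from Shi and Xu \cite{shixu}.

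Since a quotient of the cylinder has planes of zero curvature, the proposition can be restated as follows.

\begin{cor}
A noncompact three-dimensional $\kappa$-solution with positive sectional curvature satisfies $\limsup_{t\to-\infty}|t|\sup_M R(\cdot,t)=\infty$.
\end{cor}

\section{Preliminaries}

The distance and the open balls of $g(t)$ are denoted by $d_t$ and $B_t(x,r)$. After enlarging $C$, a Type-I $\kappa$-solution satisfies $0\leq \Ric\leq C|t|^{-1}g(t)$.

We quote three standard theorems. The first combines Hamilton's strong maximum principle \cite{ham86} with the roundness of two-dimensional $\kappa$-solutions (\cite[11.3]{per1}; see also \cite{klott}).

\begin{thm}\label{dichotomy}
If $(M^3,g(t))$, $t\leq t_0$, is a $\kappa$-solution, then either $g(t_0)$ has positive sectional curvature, or the universal cover of the flow is a shrinking round cylinder.
\end{thm}

The second is Perelman's asymptotic shrinker theorem \cite[11.2]{per1}, in its Type-I form with a fixed base point (\cite[Theorem 3.1]{naber} and \cite[Theorem 4.1]{cao}).

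\begin{thm}\label{shrinker}
Let $(M,g(t))$, $t\leq 0$, be a Type-I $\kappa$-solution and let $p\in M$. There are $\tau_k\to\infty$ such that the flows $(M,\tau_k^{-1}g(\tau_kt),p)$, $t<0$, converge in the smooth pointed Cheeger--Gromov sense to a complete nonflat gradient shrinking soliton $(N,h(t),q)$. In particular, $h=h(-1)$ satisfies $\Ric+\nabla^2f=\frac12h$ for a smooth function $f$.
\end{thm}

\noindent The curvature bounds and the noncollapsing pass to the limit, so $(N,h(t))$, $t\leq-1$, is again a $\kappa$-solution. The third theorem is due to Greene and Wu \cite[Theorem 1(a)]{gw}.

\begin{thm}\label{convex}
A complete noncompact manifold with positive sectional curvature carries a smooth proper function $\varphi\geq0$ with $\nabla^2\varphi>0$ and $\sup|\nabla\varphi|<\infty$.
\end{thm}

The three lemmas below are known, and we prove them so that nothing else has to be assumed. The first is the distortion estimate of \cite[Section 17]{ham95} and \cite[8.3]{per1}.

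\begin{lem}\label{distortion}
(i) If a complete $3$-manifold $(X,g)$ satisfies $0\leq\Ric\leq Cr^{-2}g$ for some $r>0$, then every minimizing unit-speed geodesic $\gamma$ satisfies $\int_\gamma\Ric(\gamma',\gamma')\leq(4+2C)/r$.

\noindent (ii) On a three-dimensional Type-I $\kappa$-solution, $d_0\leq d_t\leq d_0+A\sqrt{|t|}$ for all $t\leq 0$, where $A=8+4C$.
\end{lem}

\begin{proof}
(i) This is clear if $\gamma$ has length at most $2r$. Otherwise, let $\psi$ vanish at the endpoints of $\gamma$, be linear on the two end segments of length $r$, and equal $1$ in between. The second variation formula gives $\int\psi^2\Ric(\gamma',\gamma')\leq2\int(\psi')^2=4/r$, while $\int(1-\psi^2)\Ric(\gamma',\gamma')\leq 2C/r$.

(ii) The function $t\mapsto d_t(x,y)$ is locally Lipschitz. For almost every $t$ its derivative is $-\int_\gamma\Ric(\gamma',\gamma')$, where $\gamma$ is a minimizing $g(t)$-geodesic from $x$ to $y$. By (i) with $r=\sqrt{|t|}$, this lies between $-(4+2C)|t|^{-1/2}$ and $0$. Now integrate.
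\end{proof}

The next lemma is a classical companion of the soul theorem.

\begin{lem}\label{balls}
A complete noncompact manifold with positive sectional curvature has a point $p$ such that every ball $B(p,r)$ is contractible.
\end{lem}

\begin{proof}
Take $\varphi$ from Theorem \ref{convex}, and let $p$ be its unique minimum point. Let $\gamma:[0,\ell]\to M$ be a minimizing unit-speed geodesic from $p$ to $x\neq p$. By the first variation formula and convexity, the upper right derivative of $d(p,\cdot)$ along the flow of $-\nabla\varphi$ at $x$ is at most
$$-(\varphi\circ\gamma)'(\ell)\leq-\frac{\varphi(x)-\varphi(p)}{d(p,x)}<0.$$
So the forward flow maps each ball about $p$ into itself. Fix $0<\delta<\min\{r,\operatorname{inj}(p)\}$. On the compact set $\{\delta\leq d(p,\cdot)\leq r\}$ the bound above is uniformly negative. Hence in finite time the flow deforms $B(p,r)$, within itself, into the contractible ball $B(p,\delta)$.
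\end{proof}

The last lemma goes back to Perelman \cite[1.2]{per2}; see \cite{mw} for all dimensions. The proof is that of Shi and Xu \cite{shixu}, with $\varphi$ in place of their Busemann function.

\begin{lem}\label{compact}
A complete gradient shrinking soliton $(N^3,h,f)$ with bounded positive sectional curvature is compact.
\end{lem}

\begin{proof}
Suppose that $N$ is noncompact, fix $q\in N$, and take $\varphi$ from Theorem \ref{convex}. The soliton equation and the contracted Bianchi identity give $\Div\Ric=\frac12\nabla R=\Ric(\nabla f)$, that is, $\Div(e^{-f}\Ric)=0$. The vector field $V=e^{-f}\Ric(\nabla\varphi)$ therefore satisfies
$$\Div V=e^{-f}\langle\Ric,\nabla^2\varphi\rangle>0.$$
Along a minimizing unit-speed geodesic from $q$ we have $(f\circ\gamma)''=\frac12-\Ric(\gamma',\gamma')$, so Lemma \ref{distortion}(i) gives $f\geq\frac14d(q,\cdot)^2-C'(1+d(q,\cdot))$ for some $C'$. Since $\Ric$ and $\nabla\varphi$ are bounded and balls have at most Euclidean volume, $|V|$ is integrable. Let $\eta_j\geq 0$ be a compactly supported $1$-Lipschitz function equal to $1$ on $B(q,j)$. For $j\geq1$,
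$$0<\int_{B(q,1)}\Div V\leq\int_N\eta_j\Div V=-\int_N\langle\nabla\eta_j,V\rangle\leq\int_{N\setminus B(q,j)}|V|.$$
The right side tends to $0$ as $j\to\infty$, a contradiction.
\end{proof}

\section{Proof of the Proposition}

\begin{proof}[Proof of Proposition \ref{main}]
If the conclusion fails, then $g(0)$ has positive sectional curvature by Theorem \ref{dichotomy}. By Lemma \ref{balls}, there is $p\in M$ such that every ball $B_0(p,r)$ is contractible. Apply Theorem \ref{shrinker} at $p$, and put $g_k=\tau_k^{-1}g(-\tau_k)$.

The convergence $(M,g_k,p)\to(N,h,q)$ provides open sets $U_k$ exhausting $N$ and embeddings $\Phi_k:U_k\to M$ with $\Phi_k(q)=p$ and $\Phi_k^*g_k\to h$ on compact sets. As $h$ is complete, for each fixed $\rho>0$ and all large $k$ we have
\begin{equation}\label{cg}
\Phi_k(B_h(q,\rho))\subset B_{g_k}(p,2\rho)\qquad\mbox{and}\qquad B_{g_k}(p,\rho)\subset\Phi_k(U_k).
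\end{equation}
Also, $N$ is noncompact, since otherwise $\Phi_k(N)$ would be a compact open subset of $M$ for large $k$.

We claim that every continuous map $\sigma:\s^2\to N$ is null-homotopic. Choose $\rho$ with $\sigma(\s^2)\subset B_h(q,\rho)$, and set $W_k=B_0(p,2\rho\sqrt{\tau_k})$. By Lemma \ref{distortion}(ii),
$$B_{g_k}(p,2\rho)\subset W_k\subset B_{g_k}(p,2\rho+A).$$
Combining this with \eqref{cg}, used for the radii $\rho$ and $2\rho+A$, we find that for large $k$
$$\Phi_k(\sigma(\s^2))\subset W_k\subset\Phi_k(U_k).$$
Thus $\sigma$ takes values in $\Phi_k^{-1}(W_k)$, which is homeomorphic to the contractible ball $W_k$. This proves the claim.

Hence $\pi_2(N)=0$, so $N$ is not covered by $\s^2\times\R$. By Theorem \ref{dichotomy}, $h$ has positive sectional curvature. Since $N$ is noncompact, this contradicts Lemma \ref{compact}.
\end{proof}

\end{document}
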